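# The $S^1$–Euler Characteristic and the Hopf Trace Formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geoghegan and Nicas showed that the $S^1$–Euler characteristic of a circle action, a sum over equivariant cells with values in $HH_1(\mathbb ZG)$, is computed by a trace on the chains of the universal cover. We deduce their theorem from the Hopf trace formula for chain complexes of abelian groups. The proof uses no algebraic $K$–theory and no simple homotopy theory.

## §0. Introduction

In this note we give a short proof of the main theorem of [GN3].

Let $X$ be a connected finite $S^1$–CW complex with fundamental group $G$, and let $J_n$ index its $S^1$–$n$–cells. The $j$–th cell has a characteristic map $f_j\colon S^1/H_j\times D^n\to X$. Put $m_j=|H_j|$ if $H_j$ is finite, and $m_j=0$ if $H_j=S^1$. Choose a basepath to the center $f_j(H_j,0)$, and let $g_j\in G$ be the class of the loop going once around the orbit of that point. The *$S^1$–Euler characteristic* $\tilde\chi_{S^1}(X)\in HH_1(\mathbb ZG)$ is the class of

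$$\sum_{n\ge0}(-1)^{n+1}\sum_{j\in J_n}\sum_{i=1}^{m_j} g_j\otimes g_j^{-1-i}.\tag{0.1}$$

If $X$ is triangulated, the action also gives the Hochschild cycle

$$\sum_{i,j}\partial_{ij}\otimes\tilde D_{ji}.\tag{0.2}$$

Here $\partial$ is the boundary matrix of the universal cover, and $\tilde D$ comes from a cellular approximation to the action. Theorem 4.9 of [GN3], which is Theorem 3.2 below, compares (0.1) with the topological invariants extracted from (0.2).

The original proof is the only earlier one we know. It develops relative and filtered versions of (0.2), and shows that a homotopy equivalence alters them by a multiple of the Dennis trace of its Whitehead torsion. This rests on several trace formulas from [GN1]. It then uses the fact that subdivisions are simple homotopy equivalences.

Our argument is direct. Cut each non-fixed $S^1$–cell into a disk $e$ transverse to the orbits and the cell $d$ swept out as $e$ flows back to itself. Triangulate, and lift all the simplices in each of these cells together. Within one cell, $\partial$ then has integer entries, and these contribute nothing to (0.2). What remains pairs the boundary map from $d$ to $e$ with the flow from $e$ to $d$. Both are chain maps up to sign, so Hopf's formula evaluates the pairing on homology. There it involves only $1\times1$ matrices, and it gives the corresponding term of (0.1).

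The algebra is in §1, the passage to homology is Theorem 2.3, and the application to circle actions is in §3. The statement of the theorem presupposes that the invariants are independent of the triangulation. In [GN3] this comes from Chapman's theorem on the topological invariance of torsion [Ch]. Appendix A gives an elementary proof, so no result of [GN3] is assumed.

Several ingredients are borrowed. The definitions and the routine checks in §2(A) are from [GN1, GN2, GN3]. The cells $e$ and $d$, and the closing calculation with (3.1), are from [GN3, §4]. Lifting small cells into a chosen lift of a large one is the device in Milnor's proof of the combinatorial invariance of torsion [M, §7]. Combinatorial invariance of the one-parameter trace was established in [GN1, GNS]. The new step is Theorem 2.3, which takes the place of the torsion theory in [GN3, §§2–3].

## §1. Algebraic Preliminaries

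Hochschild $1$–chains are elements of $\mathbb ZG\otimes_{\mathbb Z}\mathbb ZG$, and the boundary of $a\otimes m$ is $ma-am$. Write $\sim$ for equality of $1$–chains modulo boundaries. This relation is generated by

$$ab\otimes m\sim a\otimes bm+b\otimes ma,$$

and $HH_1(\mathbb ZG)$ is the group of cycles modulo $\sim$. Taking $a=b=1$, and then $a=g^{-1}$, $b=g$ with $g\in G$, we get

$$1\otimes m\sim0,\qquad g^{-1}\otimes m\sim-\,g\otimes g^{-1}mg^{-1}.\tag{1.1}$$

Assigning to $g\otimes g'$ the conjugacy class of $gg'$ splits $HH_1(\mathbb ZG)$ into *components* indexed by conjugacy classes.

Our modules are right modules, and maps of based free modules are identified with their matrices. For maps $A$ and $B$ in opposite directions, put

$$\langle A,B\rangle=\sum_{i,j}A_{ij}\otimes B_{ji}.$$

The defining relation gives

$$\langle AB,E\rangle\sim\langle A,BE\rangle+\langle B,EA\rangle.\tag{1.2}$$

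On a graded module, $\epsilon$ denotes multiplication by $(-1)^k$ in degree $k$.

Let $L$ be a finitely generated free chain complex over $\mathbb Z$ with free homology. The *Hopf trace formula* [Sp, Ch. 4, §7] says that every degree zero chain map $\phi\colon L\to L$ satisfies $\operatorname{trace}(\epsilon\phi)=\operatorname{trace}(\epsilon\phi_*)$, where $\phi_*$ is the induced map on homology.

**Lemma 1.1.** *Let $L$ and $L'$ be two such complexes. Let $A\colon L'\otimes\mathbb ZG\to L\otimes\mathbb ZG$ have degree $-1$ and anticommute with the boundaries. Let $B\colon L\otimes\mathbb ZG\to L'\otimes\mathbb ZG$ have degree $1$ and commute with them. Then, in bases coming from $\mathbb Z$–bases of $L$, $L'$ and their homology,*

$$\langle A,B\rangle=\langle A_*,B_*\rangle.$$

*Proof.* Write $A=\sum_gA_g\,g$ and $B=\sum_gB_g\,g$ with integer matrices $A_g$ and $B_g$. The boundary matrices are integral, so each $A_g$ anticommutes with them and each $B_g$ commutes with them. Hence $\epsilon A_gB_{g'}$ is a degree zero chain map of $L$. By Hopf's formula,

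$$\langle A,B\rangle=\sum_{g,g'}\operatorname{trace}(A_gB_{g'})\,g\otimes g'=\sum_{g,g'}\operatorname{trace}\big((A_g)_*(B_{g'})_*\big)\,g\otimes g'=\langle A_*,B_*\rangle.\qquad\square$$

## §2. The trace of a filtered triangulation

### (A) The invariants

Let $X$ be a connected compact polyhedron with fundamental group $G$. A tilde on a subspace denotes its preimage in the universal cover $\tilde X$. The group $G$ acts on chains on the right by $c\cdot g=g^{-1}c$.

An element $\gamma$ of $\Gamma_X=\pi_1(X^X,\mathrm{id})$ is represented by a homotopy $F\colon X\times I\to X$ from the identity to itself. Its lift $\tilde F$ starting at the identity is $G$–equivariant, and so ends at a central element $\gamma_0\in G$. These elements form the *Gottlieb subgroup* $\mathcal G(X)$.

Let $\Gamma_X$ act on Hochschild chains by $\gamma\cdot(a\otimes m)=a\otimes m\gamma_0^{-1}$. There is a splitting of $\Gamma_X$–modules

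$$HH_1(\mathbb ZG)=HH_1(\mathbb ZG)'\oplus HH_1(\mathbb ZG)'',$$

in which the first summand consists of the components indexed by $\mathcal G(X)$ and the second of all the others. The projections are $\pi'$ and $\pi''$.

A *based triangulation* $K$ of $X$ is a triangulation with a chosen oriented lift of each simplex. Take $F$ to be cellular, and define $\tilde D(c)=\tilde F_*(c\times I)$ on $C_*(\tilde K)$. The product formula for the boundary gives

$$\tilde D\partial-\partial\tilde D=\epsilon\,(1-\gamma_0^{-1}).\tag{2.1}$$

*Sign Convention.* Our $\tilde D$ is the matrix $\tilde D^\gamma$ of [GN3, §2]. The two factors $(-1)^{k+1}$ in its definition there cancel.

**Definition 2.1.** $\tilde{\mathcal X}_1(K)(\gamma)\in HH_1(\mathbb ZG)$ is the class of $\langle\partial,\tilde D\rangle$.

We recall why this makes sense. By (2.1), the boundary of $\langle\partial,\tilde D\rangle$ is $\chi(X)(1-\gamma_0^{-1})$. This is a sum of commutators $ma-am$, so its coefficient of $1$ vanishes. Thus $\chi(X)=0$ or $\gamma_0=1$, and we have a cycle. (This is Stallings' argument [St].)

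A cellular homotopy of $F$ rel $X\times\partial I$ changes $\tilde D$ by a map of the form $\partial E+E\partial$, and (1.2) gives

$$\langle\partial,\partial E+E\partial\rangle\sim\langle\partial^2,E\rangle=0.\tag{2.2}$$

So the class depends only on $\gamma$. Finally, following $F$ by a second homotopy, with matrix $\tilde D'$, yields the matrix $\tilde D+\tilde D'\gamma_0^{-1}$. Hence $\tilde{\mathcal X}_1(K)$ is a derivation $\Gamma_X\to HH_1(\mathbb ZG)$.

The invariants of $X$ defined in [GN3] are the derivation and the cohomology class

$$\tilde{\mathcal X}_1''(X)=\pi''\circ\tilde{\mathcal X}_1(K),\qquad \tilde\chi_1'(X)=[\pi'\circ\tilde{\mathcal X}_1(K)]\in H^1(\Gamma_X,HH_1(\mathbb ZG)').\tag{2.3}$$

Any based triangulation $K$ may be used; see Appendix A.

### (B) Passing to homology

We use cellular approximation in the following form. A map $\phi$ from $K$ or $K\times I$ to a simplicial complex can be deformed to a cellular map while each closed cell $\sigma$ stays in the smallest subcomplex containing $\phi(\sigma)$. The deformation can be taken stationary on a subcomplex where $\phi$ is already cellular. This follows from the usual induction over cells, with each step performed inside the subcomplex indicated.

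**Definition 2.2.** A *cell filtration* of $K$ is a sequence of subcomplexes $\emptyset=Y_{-1}\subset Y_0\subset\dots\subset Y_N=K$ in which each $Y_p$ is presented as the result of attaching finitely many cells, of any dimensions, to $Y_{p-1}$. We call these the *large cells*. Given an oriented lift of each large cell, the basing of $K$ is *adapted* if each open simplex is lifted into the chosen lift of the open large cell containing it.

The open large cells are the components of the sets $Y_p-Y_{p-1}$, so adapted basings exist. The module

$$M_p=H_*(\tilde Y_p,\tilde Y_{p-1})$$

is free over $\mathbb ZG$ on the chosen lifts of the large cells in $Y_p-Y_{p-1}$. Let $a_p\colon M_{p+1}\to M_p$ be the connecting homomorphism.

Suppose $F$ represents $\gamma$ and satisfies $F(Y_p\times I)\subset Y_{p+1}$ for all $p$, where $Y_p=K$ for $p>N$. It need not be cellular. Its lift is a map of pairs

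$$(\tilde Y_p,\tilde Y_{p-1})\times(I,\partial I)\to(\tilde Y_{p+1},\tilde Y_p),$$

so $c\mapsto\tilde F_*(c\times I)$ defines a homomorphism $b_p\colon M_p\to M_{p+1}$.

**Theorem 2.3.** *For an adapted basing, $\tilde{\mathcal X}_1(K)(\gamma)$ is represented by $\sum_p\langle a_p,b_p\rangle$.*

*Proof.* Cellular approximation rel $X\times\partial I$ preserves the inclusions $F(Y_p\times I)\subset Y_{p+1}$ throughout the deformation. It therefore leaves the $b_p$ unchanged, and we may assume $F$ cellular.

Write $C_*(\tilde K)=\bigoplus_pC^p$, where $C^p$ is spanned by the lifts of the simplices of $Y_p$ not in $Y_{p-1}$. Let $\partial_{pq}$ and $\tilde D_{pq}$ be the blocks mapping $C^q$ to $C^p$. We have $\partial_{pq}=0$ for $q<p$, and $\tilde D_{qp}=0$ for $q>p+1$. Consequently

$$\langle\partial,\tilde D\rangle=\sum_p\langle\partial_{pp},\tilde D_{pp}\rangle+\sum_p\langle\partial_{p,p+1},\tilde D_{p+1,p}\rangle.\tag{2.4}$$

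The components of $\tilde Y_p-\tilde Y_{p-1}$ are the lifts of the open large cells, and each projects homeomorphically. If an open simplex lies in one of these components, each of its open faces lies in the same component or in $\tilde Y_{p-1}$. Since the basing is adapted, $\partial_{pp}$ is therefore an integer matrix. By (1.1), the first sum in (2.4) is a boundary.

It also follows that $(C^p,\partial_{pp})=L_p\otimes\mathbb ZG$, where $L_p$ is the direct sum of the complexes $C_*(\tilde Y_{p-1}\cup\tilde e,\tilde Y_{p-1})$ over the chosen lifts $\tilde e$ of the large cells at this level. Thus $H_*(L_p)$ is free abelian on these lifts, and $H_*(L_p)\otimes\mathbb ZG=M_p$ as based modules.

The $(p,p+1)$ block of $\partial^2=0$ and the $(p+1,p)$ block of (2.1) read

$$\partial_{pp}\,\partial_{p,p+1}=-\partial_{p,p+1}\,\partial_{p+1,p+1},\qquad \tilde D_{p+1,p}\,\partial_{pp}=\partial_{p+1,p+1}\,\tilde D_{p+1,p}.$$

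So Lemma 1.1 applies to $\partial_{p,p+1}$ and $\tilde D_{p+1,p}$. On homology these maps induce $a_p$ and $b_p$. Hence the second sum in (2.4) equals $\sum_p\langle a_p,b_p\rangle$. $\square$

## §3. The $S^1$–Euler characteristic

Let $X$ be a connected finite $S^1$–CW complex with $S^1$–skeleta $X_n$. Its *fundamental element* $\gamma\in\Gamma_X$ is represented by $F(x,t)=e^{2\pi\imath t}x$.

For $j\in J_n$, let $e_j$ be the $n$–cell with characteristic map $x\mapsto f_j(H_j,x)$. If $m_j>0$, let $d_j$ be the $(n+1)$–cell with characteristic map

$$D^n\times[0,1/m_j]\to X,\qquad (x,t)\mapsto e^{2\pi\imath t}f_j(H_j,x),$$

and with the product orientation. Put

$$Y_{2n}=X_{n-1}\cup\bigcup_{j\in J_n}e_j,\qquad Y_{2n+1}=X_n.$$

Then $Y_{2n}$ is obtained from $Y_{2n-1}$ by attaching the $e_j$, and $Y_{2n+1}$ is obtained from $Y_{2n}$ by attaching the $d_j$.

Following [GN3], we call $X$ *polyhedral* if it is built in this way with piecewise linear attaching maps. The $Y_p$ are then subpolyhedra of the polyhedron $X$, so some triangulation $K$ has all of them as subcomplexes [RS, Ch. 2]. This is our only use of the hypothesis.

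Let $\tilde e_j$ be the lift of $e_j$ determined by the basepath defining $g_j$. Let $\tilde d_j$ be the lift of $d_j$ swept out by $\tilde e_j$ under the lifted flow during $0\le t\le1/m_j$. Give $K$ an adapted basing.

**Proposition 3.1.** $\tilde{\mathcal X}_1(K)(\gamma)=\tilde\chi_{S^1}(X)$.

*Proof.* The action preserves each $X_n$. Hence Theorem 2.3 applies to $F$, and $b_{2n+1}=0$. If $m_j=0$, then $e_j$ is fixed pointwise and $b_{2n}(\tilde e_j)=0$.

Suppose $m_j>0$. In time $1/m_j$ the lifted flow carries $\tilde e_j$ to its translate $\tilde e_j\cdot g_j^{-1}$. In time $1$ it therefore sweeps out $m_j$ successive translates of $\tilde d_j$. Thus

$$a_{2n}(\tilde d_j)=(-1)^n\,\tilde e_j\,(g_j^{-1}-1),\qquad b_{2n}(\tilde e_j)=\tilde d_j\sum_{i=0}^{m_j-1}g_j^{-i}.\tag{3.1}$$

By (1.1),

$$\langle a_{2n},b_{2n}\rangle=(-1)^n\sum_{j\in J_n}\sum_{i=0}^{m_j-1}(g_j^{-1}-1)\otimes g_j^{-i}\ \sim\ (-1)^{n+1}\sum_{j\in J_n}\sum_{i=1}^{m_j}g_j\otimes g_j^{-1-i}.$$

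Summing over $n$ gives (0.1). $\square$

**Theorem 3.2** ([GN3, Theorem 4.9])**.** *Let $X$ be a connected finite polyhedral $S^1$–CW complex with fundamental element $\gamma$. Then:*

1. *$\tilde{\mathcal X}_1''(X)(\gamma)=\pi''(\tilde\chi_{S^1}(X))$.*
2. *The restriction of $\tilde\chi_1'(X)$ to the cyclic subgroup $\langle\gamma\rangle\le\Gamma_X$ is represented by a derivation $d_X\colon\langle\gamma\rangle\to HH_1(\mathbb ZG)'$ with $d_X(\gamma)=\pi'(\tilde\chi_{S^1}(X))$.*

*Proof.* Use the triangulation $K$ above in (2.3), and let $d_X$ be the restriction of $\pi'\circ\tilde{\mathcal X}_1(K)$ to $\langle\gamma\rangle$. Apply $\pi''$ and $\pi'$ to Proposition 3.1. $\square$

In [GN3], $d_X$ is specified in terms of a filtered invariant $\tilde{\mathcal X}_1(X;\mathcal F)$. This is the sum over $n$ of the traces (0.2) formed on the pairs $(\tilde X_n,\tilde X_{n-1})$, with the cells $\tilde e_j$ and $\tilde d_j$ as basis. Our $d_X$ is the same derivation:

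**Addendum.** *$\tilde{\mathcal X}_1(X;\mathcal F)(\gamma^k)=\tilde{\mathcal X}_1(K)(\gamma^k)$ for all $k\in\mathbb Z$.*

*Proof.* The cellular complex of $(\tilde X_n,\tilde X_{n-1})$ is $a_{2n}\colon M_{2n+1}\to M_{2n}$. The homotopy $e^{2\pi\imath kt}x$ is cellular on this pair, its matrix there is the associated $b_{2n}$, and $b_{2n+1}=0$. So the left side is the class of $\sum_p\langle a_p,b_p\rangle$, and Theorem 2.3 applies. $\square$

## Appendix A. Independence of the triangulation

Here we show that (2.3) is well defined. The result is due to Geoghegan and Nicas [GN3, §2(B)], and (A.1) below is an explicit form of their torsion formula. In place of Chapman's theorem we use a principle from controlled topology, that sufficiently small equivalences are simple [F, RY]. At the level of Hochschild chains, all that is needed is that small loops are null-homotopic.

**Theorem A.1.** *Let $K$ and $K'$ be based triangulations of $X$. There is an element $u$ of the identity component of $HH_1(\mathbb ZG)$ such that, for all $\gamma\in\Gamma_X$,*

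$$\tilde{\mathcal X}_1(K')(\gamma)-\tilde{\mathcal X}_1(K)(\gamma)=(1-\gamma)\cdot u.$$

Since $u\in HH_1(\mathbb ZG)'$, the difference is killed by $\pi''$, and its image under $\pi'$ is an inner derivation. Both invariants in (2.3) are therefore independent of $K$.

*Proof.* The skeleta of $K$ form a cell filtration of any subdivision of $K$. If $F$ is cellular for $K$, the maps $a_p$ and $b_p$ are the blocks of $\partial$ and $\tilde D$ for $K$. By Theorem 2.3, subdividing with an adapted basing does not change $\tilde{\mathcal X}_1(K)$.

Give $\tilde X$ a $G$–invariant metric in which every $g\ne1$ moves every point by at least $1$. A large multiple of the piecewise Euclidean path metric of $K$ will do. After subdividing, we may assume that all simplices of $\tilde K$ and $\tilde K'$ have diameter less than $\delta=1/11$.

*A small equivalence.* Apply the cellular approximation of §2(B) equivariantly in $\tilde X$. It deforms the identity to cellular maps $f\colon\tilde K\to\tilde K'$ and $f'\colon\tilde K'\to\tilde K$, moving points by less than $2\delta$. Concatenating these deformations and approximating again gives equivariant cellular homotopies from the identity to $f'f$ and to $ff'$. These keep each simplex within $5\delta$ of itself. On chains we obtain

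$$1-f'f=\partial h+h\partial,\qquad 1-ff'=\partial'h'+h'\partial'.$$

Each of $\partial,\partial',f,f',h,h'$ sends a simplex to a combination of simplices in its $5\delta$–neighborhood.

Let $A$ and $B$ be maps with this property, going in opposite directions. Suppose $g$ occurs in $A_{ij}$ and $g'$ occurs in $B_{ji}$. If $\sigma_i$ is the $i$–th basis simplex, then $\sigma_i\cdot gg'$ lies within $10\delta$ of $\sigma_i$. So $gg'$ moves a point by less than $11\delta$, which forces $gg'=1$. Thus $\langle A,B\rangle$ is a combination of the cycles $g\otimes g^{-1}$.

Put $T(E)=\langle\partial,\epsilon E\rangle$ and $T'(E)=\langle\partial',\epsilon E\rangle$. We have shown that

$$u=T'(h')-T(h)-\langle f,\epsilon f'\rangle$$

is a cycle in the identity component. It does not depend on $\gamma$.

*Comparing the traces.* Let $F$ and $F'$ represent $\gamma$ and be cellular for $K$ and $K'$ respectively. Set $D=\epsilon\tilde D$, $D'=\epsilon\tilde D'$ and $w=1-\gamma_0^{-1}$, and let $w$ act on the second factor of a tensor. The two traces to be compared are $T(D)$ and $T'(D')$.

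By (2.1), $\partial D+D\partial=w$. By (2.2), $T(\partial E-E\partial)\sim0$ for every $E$. The same statements hold with primes. Now

$$D-Df'f=D(\partial h+h\partial)=hw-\big(\partial(Dh)-(Dh)\partial\big),$$

and there is a similar identity for $D'$. Hence

$$T(D)\sim T(Df'f)+T(h)w,\qquad T'(D')\sim T'(D'ff')+T'(h')w.$$

View $f$ as a map of $X$. The loops $f\circ F_t$ and $F'_t\circ f$ in $X^X$ both arise by transporting $\gamma$ along the chosen path from the identity to $f$. They are therefore homotopic rel endpoints, and so $fD-D'f=\partial'E-E\partial$ for some $E$. Composing with $f'$ gives

$$T'(D'ff')\sim T'(fDf').$$

Finally, put $S=Df'$, so that $\partial S+S\partial'=f'w$. Expanding both sides of $\langle\partial'f,\epsilon S\rangle=\langle f\partial,\epsilon S\rangle$ by (1.2), we find

$$T'(fS)-T(Sf)\sim-\langle f,\epsilon(\partial S+S\partial')\rangle=-\langle f,\epsilon f'\rangle w.$$

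The last three displays combine to give

$$T'(D')-T(D)\sim uw=(1-\gamma)\cdot u.\qquad\square\tag{A.1}$$
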